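\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\Sh}{{\rm Sh}(\K_\lambda^{\rm op},J_{\rm at})}

\title{Stability and choice in atomic toposes via a Baire lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K_\lambda$ be the category of structures of cardinality at most $\lambda$ in a suitable class $\K$.
Kihara proved that $\K$ is Galois $\lambda$-stable exactly when the atomic topos $\Sh$ has choice for $\lambda^+$-indexed families, and exactly when it has choice for all set-indexed families.

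We give a short, self-contained proof under weaker hypotheses.
It bypasses Shelah's theorem on universal extensions, and its only transfinite argument is an elementary Baire lemma.
We also give direct proofs of Kihara's criteria for the internal and external axioms of choice.
\end{abstract}

\maketitle

\section{Introduction}

In a topos of sheaves for the atomic topology, choice principles are closely tied to amalgamation.
Mejak \cite{Mej19} derived choice principles from the existence of cones in the site.
Kihara \cite{Kih26} then found that, for sites built from classes of structures, these principles detect familiar model-theoretic properties.

In this article we reprove the following results of \cite{Kih26}. The first is his main theorem and our main concern.
\begin{itemize}
\item Theorem \ref{thm:main}: Galois $\lambda$-stability of $\K$, choice for $\lambda^+$-indexed families in $\Sh$, and choice for all set-indexed families in $\Sh$ are equivalent.
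\item Theorems \ref{thm:IAC} and \ref{thm:EAC}: Internal choice amounts to the existence of maximal extensions, and external choice to the existence of rigid maximal extensions.
\item Theorem \ref{thm:finite}: For finite structures, countable choice already forces a bound on the cardinalities in each connected component.
\end{itemize}

The difficulty in Theorem \ref{thm:main} lies in deriving choice from stability.
The known route combines Mejak's criterion with Shelah's theorem that stability yields universal extensions \cite[Claim II.1.16]{She09}.
The proofs of Shelah's theorem known to us (see \cite[Section 2]{GV06}, \cite[Chapter 10]{Bal09}, \cite[Section 6]{Vas19}, \cite[Section 5.2]{Kih26}) consist of three transfinite constructions.
\begin{enumerate}
\item[(a)] Build an extension realizing all types over a given structure.
\item[(b)] Iterate (a) to obtain a continuous chain of length $\lambda$.
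\item[(c)] Given an arbitrary extension of the bottom structure, build a second chain over it, together with compatible maps comparing the two chains.
\end{enumerate}
An embedding must then be extracted from (c).
This is done either by the coherence axiom, as in \cite{GV06}, or by bookkeeping on $\lambda\times\lambda$ that makes the limit comparison map surjective, as in \cite{Kih26}.

We treat a whole family $(A\to B_i)_{i\in I}$ of extensions as a single object of a category, the category of fans.
In that category the requirement
\[
\text{``for every $i$, the $\alpha$th element of $B_i$ has been moved into the base''}
\]
is open, and stability makes it dense.
A Baire lemma meets these $\lambda$ requirements simultaneously, and the sheaf axiom then gives choice.
Thus (b) and (c) are replaced by one density check, and (a) is another instance of the same lemma.
No comparison of chains and no extraction of an embedding is needed; see Table \ref{table}.
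The only result we quote in the proofs is the textbook description of atomic sheaves (Fact \ref{fact:sheaf}).

\begin{table}[t]\centering\small
\begin{tabular}{c|cc}
Route to choice & Transfinite arguments & Final step \\ \hline
\cite{GV06} with \cite{Mej19} & (a), (b), (c) & coherence, then the cone criterion \\
\cite{Kih26} & (a), (b), (c) with bookkeeping & surjectivity, then the cone criterion \\
Section \ref{sec:stability} & one lemma, applied twice & the sheaf axiom \\[0.5em]
\end{tabular}
\caption{\small Three proofs that stability implies choice.}\label{table}
\end{table}

The ingredients have clear precedents.
Using a realized type to move one element into the base is the successor step of Shelah's argument, and unwinding our proof would produce a chain of bases like the one in (b).
The Baire lemma is the distributivity of closed forcing notions \cite[Chapter 15]{Jec03}, stated for categories.
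Vasey \cite[Appendix A]{Vas19} gives a general method for organizing element-by-element constructions, and uses it to prove without coherence that saturated models are homogeneous.
Lieberman and Rosick\'y \cite{LR15} obtain universal extensions without assuming that all directed colimits are concrete.
The easy direction of Theorem \ref{thm:main} is proved as in \cite{Kih26}.
What we add is the passage to fans, which handles all extensions at once, and the use of the sheaf axiom to finish.

\section{Atomic topos}\label{sec:topos}

\subsection{Structures and embeddings}

Fix an infinite cardinal $\lambda$.
Throughout, $\K_\lambda$ is a small category with a faithful functor $|-|\colon\K_\lambda\to{\bf Set}$ that sends objects to sets of cardinality at most $\lambda$ and morphisms to injections.
Objects are called {\bf structures}, morphisms are called {\bf embeddings} or {\bf extensions}, and we usually omit $|-|$.

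We always assume the {\bf amalgamation property} (AP): any $f\colon A\to B$ and $g\colon A\to C$ have an {\bf amalgamation}, that is, a pair $h\colon B\to D$, $k\colon C\to D$ with $hf=kg$.

A {\bf $\lambda$-chain} in a category is a diagram indexed by an ordinal $\delta$ with $0<\delta\leq\lambda$.

\subsection{Sheaves}

By the AP, the nonempty sieves form a Grothendieck topology on $\K_\lambda^{\rm op}$, the {\bf atomic topology} $J_{\rm at}$.
A presheaf on this site is a functor $X\colon\K_\lambda\to{\bf Set}$.

\begin{notation}
For $f\colon M\to N$ and $x\in X(M)$, we write $f\cdot x$ for $X(f)(x)$.
We put $\yo A={\rm Hom}(A,-)$, so $e\colon A\to B$ induces $\yo e\colon\yo B\to\yo A$ by $h\mapsto he$.
We often omit the subscript from a component of a natural transformation.
\end{notation}

For $f\colon M\to N$, an element $x\in X(N)$ is {\bf $f$-matching} if $s\cdot x=t\cdot x$ for all $s,t\colon N\to L$ with $sf=tf$.

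\begin{fact}[{\cite[Sections III.4, III.6, III.7]{MM92}}]\label{fact:sheaf}~
\begin{enumerate}
\item $X$ is a sheaf if and only if, for each $f\colon M\to N$, the map $X(f)$ is a bijection from $X(M)$ onto the set of $f$-matching elements of $X(N)$.
\item A morphism of sheaves $\varphi\colon X\to Y$ is an epimorphism if and only if, for each $y\in Y(A)$, there are $e\colon A\to B$ and $x\in X(B)$ with $\varphi(x)=e\cdot y$.
\item Limits of sheaves are computed pointwise, and exponentials are given by $X^Z(A)={\rm Nat}(\yo A\times Z,X)$.
\end{enumerate}
\end{fact}

The topology is {\bf subcanonical} if every $\yo A$ is a sheaf.

\subsection{Axioms of choice}

The topos $\Sh$ has {\bf choice for $I$-indexed families} if $\prod_{i\in I}\varphi_i$ is an epimorphism whenever all the $\varphi_i\colon X_i\to Y_i$ are.
The following consequence is half of \cite[Theorem 3.3]{Kih26}; we include its proof.

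\begin{lemma}\label{lem:cocone}
Let $J_{\rm at}$ be subcanonical.
\begin{enumerate}
\item For every embedding $e$, the morphism $\yo e$ is an epimorphism.
\item If choice for $I$-indexed families holds, then for every family $(e_i\colon A\to B_i)_{i\in I}$ there are $c\colon A\to N$ and $d_i\colon B_i\to N$ with $d_ie_i=c$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\yo e$, the condition in Fact \ref{fact:sheaf} (2) says that $e$ can be amalgamated with every embedding having the same domain.

(2) Apply Fact \ref{fact:sheaf} (2) to the epimorphism $\prod_i\yo e_i$ and the element $(1_A)_{i\in I}$.
\end{proof}

\section{Choice versus stability}\label{sec:stability}

\subsection{Types and the main theorem}

A {\bf pointed extension} of $M$ is a pair $(f,z)$ with $f\colon M\to N$ and $z\in N$.
We write $(f,z)\sim(f',z')$ if some amalgamation $(h,k)$ of $(f,f')$ satisfies $h(z)=k(z')$.
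This is an equivalence relation: for transitivity, amalgamate the two witnesses over the middle structure.
Note that
\begin{equation}\label{eq:push}
(f,z)\sim(hf,h(z))\qquad\text{for every }h\colon N\to L.
\end{equation}

\begin{definition}
The $\sim$-classes are the {\bf Galois types} over $M$.
An extension $f$ of $M$ {\bf realizes} a type $p$ if $(f,z)\in p$ for some $z$.
We say that $\K$ is {\bf Galois $\lambda$-stable} if every $M\in\K_\lambda$ has at most $\lambda$ Galois types over it.
\end{definition}

\begin{theorem}\label{thm:main}
Assume that $J_{\rm at}$ is subcanonical and that $\K_\lambda$ has colimits of $\lambda$-chains.
The following are equivalent.
\begin{enumerate}
\item $\K$ is Galois $\lambda$-stable.
\item $\Sh$ has choice for $\lambda^+$-indexed families.
\item $\Sh$ has choice for $I$-indexed families, for every set $I$.
\end{enumerate}
\end{theorem}

\begin{remark}
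This contains \cite[Theorem 5.6]{Kih26}.
A subcanonical AP class in the sense of that paper, replaced as there by an equivalent small category, satisfies our standing assumptions and has subcanonical $J_{\rm at}$.
The additional hypothesis $\lambda$-TV says that every $\lambda$-chain in $\K_\lambda$ has a colimit in $\K$ which is preserved by $|-|$.
Such a colimit has at most $\lambda$ elements, so it is a colimit in the full subcategory $\K_\lambda$.
We do not assume that $|-|$ preserves these colimits, that it reflects isomorphisms, or that coherence holds.
\end{remark}

Clearly (3) implies (2).

\begin{proof}[Proof of Theorem \ref{thm:main} (2)$\Rightarrow$(1)]
Let $(e_i\colon A\to B_i,\ b_i)_{i<\lambda^+}$ be pointed extensions of $A$, and take $d_i\colon B_i\to N$ as in Lemma \ref{lem:cocone} (2).
Since $N$ has at most $\lambda$ elements, $d_i(b_i)=d_j(b_j)$ for some $i\neq j$.
Then $(d_i,d_j)$ witnesses $(e_i,b_i)\sim(e_j,b_j)$.
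So there cannot be $\lambda^+$ distinct types over $A$.
\end{proof}

For the rest of this section, $\K$ is Galois $\lambda$-stable and $\K_\lambda$ has colimits of $\lambda$-chains.
Subcanonicity is not needed for (1)$\Rightarrow$(3).

\subsection{A Baire lemma}

Let $d$ be an object of a small category $\D$.
A set $D$ of morphisms out of $d$ is {\bf open} if $g\in D$ implies $hg\in D$ for every $h$ composable with $g$.
It is {\bf dense} if for every $g$ out of $d$ there is $h$ with $hg\in D$.

\begin{lemma}\label{lem:baire}
If $\D$ has colimits of $\lambda$-chains, then any family of at most $\lambda$ dense open sets of morphisms out of $d$ has a common member.
\end{lemma}

\begin{proof}
List the sets as $(D_\alpha)_{\alpha<\lambda}$, padding the list with the set of all morphisms out of $d$.
Build a chain $(g_{\alpha\beta}\colon d_\alpha\to d_\beta)_{\alpha\leq\beta\leq\lambda}$ with $d_0=d$.
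At a successor, use density to choose $g_{\alpha,\alpha+1}$ with $g_{0,\alpha+1}=g_{\alpha,\alpha+1}g_{0\alpha}\in D_\alpha$.
At a limit, take the colimit.
By openness, $g_{0\lambda}$ lies in every $D_\alpha$.
\end{proof}

\begin{lemma}\label{lem:realize}
Every structure $M$ has an extension realizing all Galois types over $M$.
\end{lemma}

\begin{proof}
The extensions of $M$ realizing a given type $p$ form an open set by \eqref{eq:push}.
This set is dense, because any extension can be amalgamated with one that realizes $p$.
By stability there are at most $\lambda$ such sets, so Lemma \ref{lem:baire} applies.
\end{proof}

\subsection{Absorbing a fan}

Fix a set $I$ of any cardinality.

\begin{definition}
A {\bf fan} with base $A$ is a family $(e_i\colon A\to B_i)_{i\in I}$.
A morphism from it to a fan $(f_i\colon M\to N_i)_{i\in I}$ consists of embeddings $a\colon A\to M$ and $g_i\colon B_i\to N_i$ with $g_ie_i=f_ia$ for all $i$.
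This morphism {\bf absorbs} an element $b\in B_i$ if $g_i(b)\in f_i[M]$.
\end{definition}

Fans are diagrams of a fixed shape in $\K_\lambda$.
They therefore form a small category with colimits of $\lambda$-chains, computed at each vertex separately.

\begin{lemma}\label{lem:absorb}
Every fan $(e_i\colon A\to B_i)_{i\in I}$ has a morphism out of it that absorbs every element of every $B_i$.
\end{lemma}

\begin{proof}
Label the elements of each $B_i$ by distinct ordinals below $\lambda$.
Let $D_\alpha$ be the set of morphisms out of the fan that absorb all elements with label $\alpha$.
By Lemma \ref{lem:baire}, it is enough to show that $D_\alpha$ is open and dense.
Consider a composite of two morphisms of fans:
\[
\xymatrix{
A \ar[r]^{a}\ar[d]_{e_i} & M \ar[r]^{u}\ar[d]_{f_i} & M' \ar[d]^{f_i'}\\
B_i \ar[r]_{g_i} & N_i \ar[r]_{v_i} & N_i'
}
\]
If $g_i(b)=f_i(m)$, then $v_ig_i(b)=f_i'(u(m))$. Hence $D_\alpha$ is open.

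For density, suppose that the left squares are given.
By Lemma \ref{lem:realize}, choose $u\colon M\to M'$ realizing all types over $M$.
We complete the right square for each $i$ independently.
If $b\in B_i$ has label $\alpha$, then $(f_i,g_i(b))\sim(u,z)$ for some $z\in M'$.
By the definition of $\sim$, there is an amalgamation $(v_i,f_i')$ of $(f_i,u)$ with $v_ig_i(b)=f_i'(z)$.
If no element of $B_i$ has label $\alpha$, take any amalgamation.
The composite lies in $D_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)$\Rightarrow$(3)]
Let $(\varphi_i\colon X_i\to Y_i)_{i\in I}$ be epimorphisms, and let $(y_i)_i\in\prod_iY_i(A)$.
For each $i$, choose $e_i\colon A\to B_i$ and $x_i\in X_i(B_i)$ with $\varphi_i(x_i)=e_i\cdot y_i$.
Lemma \ref{lem:absorb} gives a morphism $(a,(g_i)_i)$ from this fan to a fan $(f_i\colon M\to N_i)_i$ with $g_i[B_i]\subseteq f_i[M]$ for all $i$.

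If $sf_i=tf_i$, then $s$ and $t$ agree on $g_i[B_i]$, so $sg_i=tg_i$ by faithfulness.
Thus $g_i\cdot x_i$ is $f_i$-matching, and the sheaf axiom gives $x_i'\in X_i(M)$ with $f_i\cdot x_i'=g_i\cdot x_i$.
Now
\[
f_i\cdot\varphi_i(x_i')=g_i\cdot\varphi_i(x_i)=g_ie_i\cdot y_i=f_i\cdot(a\cdot y_i).
\]
Since $Y_i(f_i)$ is injective, $\varphi_i(x_i')=a\cdot y_i$.
The embedding $a$ does not depend on $i$, so $\prod_i\varphi_i$ is an epimorphism by Fact \ref{fact:sheaf} (2) and (3).
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\begin{remark}
Shelah's theorem can be read off as a by-product.
Apply Lemma \ref{lem:absorb} to the fan of all extensions of $A$.
If coherence holds, the inclusion $g_i[B_i]\subseteq f_i[M]$ gives an embedding $h_i\colon B_i\to M$ with $f_ih_i=g_i$.
Then $h_ie_i=a$ for all $i$, so $a$ is a universal extension.
\end{remark}

\section{The internal axiom of choice}\label{sec:IAC}

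This section is independent of Section \ref{sec:stability} and treats the other three results listed in the introduction.
We assume that $J_{\rm at}$ is subcanonical, but make no assumption on chains.

\subsection{Maximal structures}

A structure $M$ is {\bf maximal} if every embedding out of $M$ is invertible.
By Fact \ref{fact:sheaf} (2), an epimorphism of sheaves is surjective at every maximal structure.
{\bf Internal choice} states that $\varphi^Z$ is an epimorphism for every epimorphism $\varphi$ and every sheaf $Z$.

\begin{theorem}[{\cite[Theorem 6.2]{Kih26}}]\label{thm:IAC}
$\Sh$ has internal choice if and only if every structure has a maximal extension.
\end{theorem}

The proof in \cite{Kih26} passes through projective atoms and a presentation axiom.
We keep its idea of splitting all covers at once, but apply it directly to the site.

\begin{proof}
($\Rightarrow$)
With $f$ ranging over all embeddings, put
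\[
X(N)=\{(f,h): h\colon{\rm cod}f\to N\},\qquad Z(N)=\{(f,k): k\colon{\rm dom}f\to N\}.
\]
These are disjoint unions of representables, hence sheaves by Fact \ref{fact:sheaf} (1).
The map $\varphi\colon X\to Z$ given by $(f,h)\mapsto(f,hf)$ is an epimorphism by Lemma \ref{lem:cocone} (1).

Given $A$, apply Fact \ref{fact:sheaf} (2) to $\varphi^Z$ and the projection $\yo A\times Z\to Z$, which is an element of $Z^Z(A)$.
We obtain $A\to M$ and $\theta\colon\yo M\times Z\to X$ such that $\varphi\theta$ is the projection.
For any $f\colon M\to N$, the value $\theta_M(1_M,(f,1_M))$ is therefore a pair $(f,h)$ with $hf=1_M$.
Since $hfh=h$ and $h$ is monic, $fh=1_N$.
Hence $M$ is maximal.

($\Leftarrow$)
For maximal $M$, the map $\theta\mapsto\theta_M(1_M,-)$ is a bijection $X^Z(M)\to X(M)^{Z(M)}$, natural in $X$.
Its inverse sends $t$ to $(e,z)\mapsto e\cdot t(e^{-1}\cdot z)$.
If $\varphi$ is an epimorphism, then $\varphi_M$ is surjective, and hence so is $(\varphi^Z)_M$.
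As every structure extends to such an $M$, Fact \ref{fact:sheaf} (2) shows that $\varphi^Z$ is an epimorphism.
\end{proof}

\subsection{External choice}

{\bf External choice} states that every epimorphism splits.
A structure is {\bf rigid} if it has no nontrivial automorphism.
By the AP, having a common extension is a transitive relation, so any two structures in one connected component of $\K_\lambda$ have a common extension.

\begin{theorem}[{\cite[Section 6.5]{Kih26}}]\label{thm:EAC}
$\Sh$ has external choice if and only if every structure has a maximal extension and all maximal structures are rigid.
\end{theorem}

\begin{proof}
($\Rightarrow$)
Functors preserve split epimorphisms, so internal choice holds and Theorem \ref{thm:IAC} gives maximal extensions.
Let $M$ be maximal, and let $V$ be the image of $\yo M\to1$.
A section $V\to\yo M$ sends the unique element of $V(M)$ to some $r\colon M\to M$.
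Naturality gives $\sigma r=r$ for every automorphism $\sigma$ of $M$.
Since $r$ is invertible, $\sigma=1_M$.

($\Leftarrow$)
Fix a connected component and a maximal $M$ in it.
Every $A$ in the component has a common extension with $M$, and so embeds in $M$.
By rigidity, parallel embeddings out of $M$ are equal.
Amalgamating two embeddings $A\to M$ thus shows that they coincide, so $M$ is terminal in the component.
For the same reason, every element of a sheaf $X$ at $M$ is matching for $A\to M$, so $X(A)\to X(M)$ is bijective.
On this component, $X$ is therefore isomorphic to the constant functor $X(M)$, naturally in $X$.
To split an epimorphism $\varphi$, choose a section of the surjection $\varphi_M$ for each component.
\end{proof}

\subsection{Finite structures}

{\bf Dependent choice} states that, for every tower of epimorphisms $\cdots\to T_1\to T_0$, the projection $\lim_nT_n\to T_0$ is an epimorphism.

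\begin{theorem}[{\cite[Section 7.6]{Kih26}}]\label{thm:finite}
Assume that all structures are finite and that bijective embeddings are invertible.
The following are equivalent.
\begin{enumerate}
\item The cardinalities in each connected component have a finite bound.
\item Choice for $\omega$-indexed families holds.
\item Dependent choice holds.
\item Internal choice holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(4):
An extension of $A$ of largest cardinality is maximal, so Theorem \ref{thm:IAC} applies.

(4)$\Rightarrow$(3):
At a maximal structure, a tower of epimorphisms is a tower of surjections, so the projection from the limit is surjective there.
Every structure has a maximal extension by Theorem \ref{thm:IAC}.

(3)$\Rightarrow$(2):
Given epimorphisms $X_k\to Y_k$, use the tower $T_n=\prod_{k<n}X_k\times\prod_{k\geq n}Y_k$, whose limit is $\prod_kX_k$.

(2)$\Rightarrow$(1):
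If the component of $A$ is unbounded, then $A$ has extensions $B_n$ with at least $n$ elements.
By Lemma \ref{lem:cocone} (2) these all embed in one finite structure, which is absurd.
\end{proof}

\section{Concrete examples}

We close with three examples concerning the hypotheses of Theorem \ref{thm:main}.

\begin{example}
Subcanonicity is needed for (2)$\Rightarrow$(1).
Let $\K_\lambda$ consist of the subsets of $\lambda^+$ of cardinality at most $\lambda$, with inclusions as morphisms.
Unions provide amalgamations and colimits of $\lambda$-chains.
Every element of a presheaf is matching, so sheaves send all inclusions to bijections.
Hence epimorphisms are pointwise surjective, and (3) holds.
Yet the points of $\lambda^+$ give $\lambda^+$ types over $\emptyset$.
\end{example}

\begin{example}
Lemma \ref{lem:realize} alone does not give choice.
By \cite[Section 7.3]{Kih26}, well-orders are Galois $\lambda$-stable and any $\lambda$ extensions of a well-order can be amalgamated within cardinality $\lambda$.
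So the conclusion of Lemma \ref{lem:realize} holds for them.
Nevertheless, choice for $\lambda^+$-indexed families fails, as shown there.
The second use of chains, in Lemma \ref{lem:absorb}, is therefore essential.
\end{example}

\begin{example}
Our chain hypothesis is strictly weaker than $\lambda$-TV.
Let $\lambda^{\aleph_0}=\lambda$, and consider real Hilbert spaces of cardinality at most $\lambda$ with linear isometries.
Orthogonal sums give the AP.
The colimit of a $\lambda$-chain is the completion of its union, which has at most $\lambda$ elements but may be larger than the union; thus $\lambda$-TV fails.
The type of a vector over $H$ is determined by its projection to $H$ and its distance from $H$, so the class is Galois $\lambda$-stable.
By (1)$\Rightarrow$(3), its atomic topos has choice for all set-indexed families.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bal09}
J.~T.~Baldwin, \emph{Categoricity}, University Lecture Series 50, American Mathematical Society, 2009.

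\bibitem{GV06}
R.~Grossberg and M.~VanDieren, Galois-stability for tame abstract elementary classes, \emph{J. Math. Log.} 6 (2006); arXiv:math/0509535.

\bibitem{Jec03}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kih26}
T.~Kihara, Atomic toposes, choice spectra and model-theoretic stability, arXiv:2609.21111, 2026.

\bibitem{LR15}
M.~Lieberman and J.~Rosick\'y, Approximations of superstability in concrete accessible categories, arXiv:1505.06047, 2015.

\bibitem{MM92}
S.~Mac Lane and I.~Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\bibitem{Mej19}
S.~Mejak, \emph{Topos models of set-theoretic principles}, Master's thesis, University of Ljubljana, 2019. Our attribution follows \cite[Section 3]{Kih26}.

\bibitem{She09}
S.~Shelah, \emph{Classification Theory for Abstract Elementary Classes}, College Publications, 2009.

\bibitem{Vas19}
S.~Vasey, Accessible categories, set theory, and model theory: an invitation, arXiv:1904.11307, 2019.

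\end{thebibliography}

\end{document}
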